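\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Robust Slowdown Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A server facing Poisson arrivals wishes to cap each job's expected slowdown regardless of the sizes of the other jobs. No cap can be below the job's slowdown in a queue of identical jobs, and Moulin (2007) conjectured that an online protocol attains this bound. We settle the conjecture. For arbitrary sequences of sizes it is false, even if the server knows the future. In light traffic, the optimal delay guarantee exceeds the conjectured one by the factor $3\cdot2^{-4/3}\approx1.19$. One online protocol attains this factor, is asymptotically optimal in heavy traffic, and is within 35\% of the conjectured slowdown at every load. For independent sizes from an arbitrary distribution the conjecture is true, and the server need not know the distribution.
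\end{abstract}

\section{Introduction}

Sharing a server exposes each user to the demands of the others. A short job may be stuck behind a long one, and a long job may be interrupted by a stream of short ones. A user typically knows the size of her own job and roughly how often jobs arrive, but little about what others will submit. What can the server promise her on this information alone?

A natural benchmark is the queue in which everybody submits a job like hers. If jobs of size $x$ arrive at Poisson rate $\lambda<1/x$, the least mean \textit{slowdown}, or sojourn time divided by size, is
\[
1+\frac{\lambda x}{2(1-\lambda x)}.
\]
We call this the \textit{unanimity bound}. No promise that ignores the other sizes can be better. \citet{Moulin2007} conjectured that an online protocol can make this promise to all jobs at once, and gave a randomized protocol that exceeds it by at most 130\%. Can a server ensure that nobody loses because others differ from her?

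The answer depends on how the other sizes are generated. They may form an arbitrary sequence, or they may be independent draws from an arbitrary distribution. We resolve the conjecture in both models.\footnote{We rely on the statement of the conjecture, and of the 130\% bound, in the published abstract of \citet{Moulin2007}. It asks for a guarantee ``irrespective of the processing times of other jobs.'' Section \ref{sec:model} gives our two formalizations. We recall a figure of 45\% from a working-paper version; our bound is below both figures.}

First, we show that the conjecture fails for arbitrary sequences. A repeating pattern of ten decreasing sizes is a counterexample, even for a server that knows all sizes and release times in advance. A job in the middle of the pattern must sometimes wait for its larger predecessor and sometimes yield to its smaller successor. Trading off these two losses determines the optimal guarantee for small jobs: slowdown $1+0.5952\ldots\lambda x$ to first order, in place of the conjectured $1+0.5\lambda x$. We construct an online protocol that attains this coefficient, approaches the unanimity bound in ratio as $\lambda x\to1$, and never exceeds it by more than 35\%.

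Next, we show that the conjecture holds exactly for independent sizes. In every M/G/1 queue, a lottery over finitely many priority rules keeps each size within its unanimity bound. The main step is an inequality for weighted shortest-remaining-time rules that holds for all weights and all distributions. The same inequality yields a single protocol that keeps the promise in long-run averages under every distribution.

\paragraph{Related literature.}
The closest work is \citet{Moulin2007}, who also studies guarantees when all jobs are released together and when the promise may depend on the queue length. Unanimity bounds come from fair division \citep{Moulin1990}. \citet{Shenker1995} studies a similar protection property for users who choose their traffic rates.

A second literature measures fairness against processor sharing \citep{BansalHarcholBalter2001,FriedmanHenderson2003,WiermanHarcholBalter2003}. That benchmark depends on the total load, and hence on the sizes of the other jobs. The unanimity bound does not.

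Our tools are classical. Weighted shortest-remaining-time rules are index policies \citep{Sevcik1974,ScullyHarcholBalter2021}. Their mean delays follow from the analysis of \citet{SchrageMiller1966}, as generalized by \citet{SOAP2018}. Meeting delay targets by mixing priority rules goes back to \citet{CoffmanMitrani1980}. The adaptive protocol uses approachability \citep{Blackwell1956,Lehrer2002} and resembles the debt-based scheduling of \citet{HouBorkarKumar2009}. Random priorities that depend on size appear in Moulin's work on simultaneous releases.

\medskip

Section \ref{sec:model} defines the two kinds of guarantee. Section \ref{sec:arbitrary} treats arbitrary sizes, and Section \ref{sec:iid} treats independent sizes. The appendix contains the proofs not given in the text.

\section{Model}\label{sec:model}

\subsection{Jobs, information, and protocols}

A server works at unit speed and starts empty. Jobs $i=1,2,\ldots$ are released at the points $a_1<a_2<\cdots$ of a Poisson process with known rate $\lambda$. We choose the unit of time so that $\lambda=1$. Job $i$ has size $x_i>0$, and the sizes are independent of the release times.

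An \textit{online protocol} learns each size upon release and allocates service using past observations and its own randomization. It may interrupt a job and resume it without loss. Let $T_i$ be the time from the release of job $i$ to its completion, and let $D_i:=T_i-x_i$ be its \textit{delay}.

\subsection{Guarantees and the unanimity bound}

Following Moulin, we call a promised bound on slowdown a \textit{liability}. A liability function $\theta:(0,1)\to[1,\infty]$ is \textit{feasible for arbitrary sizes} if some online protocol satisfies
\begin{equation}\label{eq:arbitrary}\tag{A}
\E[T_i]\leq x_i\,\theta(x_i)
\end{equation}
for every deterministic sequence of sizes and every $i$ with $x_i<1$. It is \textit{feasible for independent sizes} if some online protocol satisfies
\begin{equation}\label{eq:iid}\tag{I}
\limsup_{n\to\infty}\frac1n\sum_{i\leq n}T_i\one\{x_i\in B\}
\leq\int_B x\,\theta(x)\,dG(x)\quad\text{almost surely}
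\end{equation}
for every Borel set $B\subseteq(0,1)$, whenever the sizes are independent with a common distribution $G$. The same protocol must work for all $G$. For a protocol that restarts in each busy period, \eqref{eq:iid} is the usual bound on the steady-state mean sojourn time conditional on size.

Suppose all jobs have size $x$. First-come-first-served (FCFS) then coincides with shortest-remaining-processing-time (SRPT), which minimizes total sojourn time on every sample path \citep{Schrage1968}. By the Pollaczek--Khinchine formula, its mean delay and slowdown are
\[
W(x):=\frac{x^2}{2(1-x)},\qquad \theta^*(x):=1+\frac{x}{2(1-x)}.
\]
Thus no guarantee of either kind can be below $\theta^*$. The conjecture is that $\theta^*$ itself is feasible.

By the same argument, no finite promise can be made to sizes $x\geq1$. Our protocols serve such jobs only when no job of size below one is present, so they delay nobody who holds a promise.

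\section{Guarantees for Arbitrary Sizes}\label{sec:arbitrary}

\subsection{Failure of the unanimity bound}

Fix $t\in(0,1)$ and consider $n$ consecutive jobs, labeled $1,\ldots,n$, with sizes $x_k=t^{k-1}x_1$. Let $A_k$ be the time between the releases of $k$ and $k+1$. The following argument applies to every schedule, online or not.

\paragraph{Two consecutive jobs.}
If $A_k<x_k$, job $k$ still needs at least $x_k-A_k$ units of service when $k+1$ is released. If $k$ finishes first, all of this service occurs during the sojourn of $k+1$. Otherwise, all $x_{k+1}$ units of service to $k+1$ occur during the sojourn of $k$.

\paragraph{The whole block.}
A job's delay is at least the total service that others receive during its sojourn. The two charges to any one job concern service to different neighbors, so they add. Therefore
\begin{equation}\label{eq:pathwise}
\sum_{k=1}^n\frac{D_k}{x_k^2}
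\geq\sum_{k=1}^{n-1}\min\left\{\frac{(x_k-A_k)^+}{x_{k+1}^2},\ \frac{x_{k+1}}{x_k^2}\right\}.
\end{equation}
The density of $A_k$ is at least $e^{-x_1}$ on $[0,x_k]$. Substituting $u=1-A_k/x_k$ gives
\begin{equation}\label{eq:block}
\sum_{k=1}^n\frac{\E[D_k]}{x_k^2}
\geq(n-1)e^{-x_1}\int_0^1\min\{u/t^2,t\}\,du
=(n-1)e^{-x_1}\Bigl(t-\frac{t^4}{2}\Bigr).
\end{equation}

The unanimity bound would make the left side at most $n/(2(1-x_1))$. For $n=10$, $t=4/5$, and $x_1=1/40$, that number is below $5.13$. The right side is at least $9\times0.975\times0.5952>5.22$, so the bound is violated.

More generally, $t-t^4/2$ is largest at $t=2^{-1/3}$, where it equals
\[
\kappa:=3\cdot2^{-7/3}=0.5952\ldots.
\]
Under \eqref{eq:arbitrary}, $\E[D_k]/x_k^2\leq(\theta(x_k)-1)/x_k$. Letting $x_1\to0$ and then $n\to\infty$ in \eqref{eq:block} proves the following result.

\begin{proposition}\label{prop:lower}
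The unanimity bound $\theta^*$ is not feasible for arbitrary sizes. Every feasible $\theta$ satisfies
\[
\limsup_{x\to0}\frac{\theta(x)-1}{x}\geq\kappa>\frac12.
\]
Both statements hold even if the server knows all sizes and release times in advance.
\end{proposition}

The failure is not a transient effect. If the ten sizes repeat forever, the right sides of \eqref{eq:pathwise} are independent and identically distributed across blocks. Almost surely, some size then violates its unanimity bound in long-run average.

\subsection{An asymptotically optimal protocol}

Suppose a new job of size $y$ interrupts its predecessor exactly when the latter has more than $\tau y$ units left. To leading order, a small job of size $x$ then faces two losses:
\[
\underbrace{\int_0^{\tau x}r\,dr=\frac{\tau^2x^2}{2}}_{\text{waiting for the predecessor}}
\qquad\text{and}\qquad
\underbrace{\max_y\,y(x-\tau y)=\frac{x^2}{4\tau}}_{\text{yielding to the successor}}.
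\]
Their sum is smallest at $\tau:=2^{-2/3}$, where it equals $\kappa x^2$. This calculation ignores encounters among three or more jobs. The protocol below controls those encounters for small jobs and uses random priorities for larger ones. Put $\delta:=1/300$.

\paragraph{Small jobs.}
Jobs of size below $\delta$ are kept in a list. Its head is served whenever the list is nonempty. When a small job $i$ is released, a listed job $j$ is a \textit{barrier} for $i$ if
\begin{enumerate}[label=(\alph*)]
\item $x_j\leq\tau x_i$, or
\item $j=i-1$, job $j$ is at the head, and its remaining size is at most $\tau x_i$.
\end{enumerate}
Job $i$ is inserted just behind its last barrier, or at the head if it has none.

\paragraph{Larger jobs.}
A job with $x_i\in[\delta,1)$ draws an independent label uniformly from $[0,x_i]$. When the list is empty, the server works on the job with the lowest label, interrupting as needed.

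\begin{proposition}\label{prop:upper}
For arbitrary sizes, this protocol guarantees the liability
\[
\theta(x)=
\begin{cases}
1+\kappa x+32x^2,&x<\delta,\\[4pt]
\dfrac{1}{2x(1-x)}+\dfrac{2x-1}{2x^2}\ln\dfrac1{1-x}+\dfrac1{100},&\delta\leq x<1.
\end{cases}
\]
In particular:
\begin{enumerate}[label=(\roman*)]
\item $(\theta(x)-1)/x\to\kappa$ as $x\to0$;
\item $\theta(x)/\theta^*(x)\to1$ as $x\to1$;
\item $\theta(x)\leq1.35\,\theta^*(x)$ for all $x\in(0,1)$.
\end{enumerate}
\end{proposition}

Part (i) matches Proposition \ref{prop:lower}, and part (ii) matches the unanimity bound. Hence the protocol has the optimal constant at both ends of the range of loads.

\section{Guarantees for Independent Sizes}\label{sec:iid}

\subsection{The role of weights}

Now let the sizes be independent copies of $X\sim G$. Write $\mu$ for the restriction of $G$ to $(0,1)$, and put
\[
\bar\rho:=\int x\,d\mu(x)<1,\qquad v:=\operatorname{Var}\bigl(X\one\{X<1\}\bigr).
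\]

The standard rules do not keep the promise. Suppose the sizes $0.8$ and $0.9$ are equally likely, so that the promised delays are $1.6$ and $4.05$. FCFS gives both sizes a mean delay of about $2.42$, which fails the smaller one. SRPT gives about $0.53$ and $4.09$, which fails the larger one. An even lottery over the two rules satisfies both.

To handle every distribution, we embed these rules in a larger family. Let $c:(0,1)\to[0,\infty)$ be bounded and measurable. The \textit{$c$-rule} gives a job of size $x$ with $s$ units remaining the rank $s/c(x)$. It serves the job of lowest rank, breaking ties by order of release. Jobs of weight zero have infinite rank. The choice $c(x)=1$ gives SRPT, and $c(x)=x$ gives FCFS. Let $d_c(x)$ be the steady-state mean delay of size $x$ under the $c$-rule.

\begin{lemma}[Weighted unanimity]\label{lem:weighted}
For every $G$ and every $c$,
\[
\int c(x)\,d_c(x)\,d\mu(x)\leq\Bigl(1-\frac v4\Bigr)\int c(x)\,W(x)\,d\mu(x).
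\]
\end{lemma}

The proof bounds the weighted delay by an average over ordered pairs of sizes. Independence gives the two orders of a pair the same probability. Once they are added, the comparison with the promised delays reduces to a sum of squares. The decreasing pattern of Section \ref{sec:arbitrary} lacks this symmetry.

\subsection{Optimal protocol}

Lemma \ref{lem:weighted} says that any weighted average of the promises can be kept. A separation argument turns this into one protocol that keeps them all.

\begin{proposition}\label{prop:known}
For every $G$, there is a lottery over finitely many online priority rules under which the steady-state mean delay of size $x$ is at most $W(x)$ for $G$-almost every $x<1$. If $v>0$, then $W$ can be replaced by $\beta W$ for any fixed $\beta>1-v/4$.
\end{proposition}

Thus, when $v>0$, every size can do strictly better than in a queue of identical jobs.

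The lottery depends on $G$, but the server can dispense with this knowledge by recording what it owes. Enumerate the intervals $I_k=[p_k,q_k)\cap(0,1)$ with rational $0\leq p_k<q_k<1$, and put $e_k:=2^{-k}(1-q_k)$ for $k\geq1$. A \textit{busy period} is a maximal interval during which some job of size below one is present. After $m$ busy periods, the \textit{debt} to $I_k$ is
\[
S_{m,k}:=e_k\sum_i\bigl(D_i-W(x_i)\bigr),
\]
where the sum runs over the jobs of those periods with $x_i\in I_k$. In the next busy period, the \textit{debt protocol} uses the $c$-rule with
\begin{equation}\label{eq:debt}
c(x)=\sum_k e_kS_{m,k}^+\one\{x\in I_k\}.
\end{equation}

\begin{proposition}\label{prop:unknown}
The debt protocol satisfies \eqref{eq:iid} with $\theta=\theta^*$ for every $G$. Hence $\theta^*$ is the least liability that is feasible for independent sizes.
\end{proposition}

\subsection{Discussion and extensions}

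Propositions \ref{prop:known} and \ref{prop:unknown} impose no moment condition on $G$. They hold even if jobs of size at least one overload the server. By de Finetti's theorem, Proposition \ref{prop:unknown} also covers every exchangeable sequence of sizes, with $G$ its limiting empirical distribution.

Two finer questions remain open. For arbitrary sizes, we have not determined the optimal liabilities at intermediate loads, and we do not claim that 35\% is sharp. For independent sizes with unknown $G$, our guarantee concerns long-run averages. We do not know whether it can hold in expectation for each job from the first release onward.

\section{Conclusion}

Whether a server can fully protect its users from one another's sizes depends on the order in which those sizes arrive. A decreasing pattern forces some user above the unanimity bound, and foresight does not help. In light traffic, the optimal delay guarantee is about 19\% above the conjectured one. In heavy traffic, the relative cost vanishes. When sizes are independent, full protection is possible at every load, and the server needs to know only the arrival rate.

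\newpage
\appendix

\section{Proof of Proposition \ref{prop:upper}}

Fix a sequence of sizes and a job $i$, and write $x=x_i<1$.

We use one standard fact. Suppose the server must clear initial work $w$ together with all work that arrives in the meantime. Suppose future releases bring independent amounts, each with mean at most $h<1$. Then the clearing time $T$ satisfies
\begin{equation}\label{eq:clearing}
\E[T]\leq\frac{w}{1-h}.
\end{equation}
Indeed, the work arriving by time $u$, minus $hu$, is a supermartingale. Hence $\E[T\wedge u]\leq w+h\,\E[T\wedge u]$, and we let $u\to\infty$.

\medskip
\noindent\textbf{Step 1: The work ahead of a small job.}
Suppose $x<\delta$. For a small job $k$, let $Q_k$ be the work ahead of it just after insertion. Let $Y_k$ be the remaining size of its barrier of type (b), with $Y_k=0$ if there is none.

Given the history up to $a_{k-1}$, the list evolves deterministically until $a_k$. While job $k-1$ is at the head, its remaining size falls at unit speed. Since $a_k-a_{k-1}$ has density at most one,
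\begin{equation}\label{eq:Y}
Y_k\leq\tau x_k,\qquad \Pro(Y_k>0)\leq\tau x_k,\qquad \E[Y_k]\leq\tau^2x_k^2/2.
\end{equation}

If $i$ has no barrier, or its last barrier is of type (b), then $Q_i=Y_i$. Suppose $Q_i\neq Y_i$. Then the last barrier $j$ satisfies $x_j\leq\tau x$. Any job inserted ahead of $j$ did not have $j$ as a barrier, so its size is below $x_j/\tau\leq x$. Throughout $[a_j,a_i]$, the server works on $j$ or on jobs ahead of it. Therefore
\[
Q_i\leq Q_j+(i-j)x-(a_i-a_j).
\]
Repeat this argument with $j$ in place of $i$, and continue until reaching a job $k$ with $Q_k=Y_k$. Sizes decrease along the way, so $x_k\leq x$. With $n=i-k$ and $\Gamma_n:=a_i-a_{i-n}$, we obtain
\[
Q_i\leq H_n:=\bigl((n+1)x-\Gamma_n\bigr)^+.
\]
If $n=1$, then $Y_{i-1}=Q_{i-1}>0$. Otherwise job $i-1$ would be at the head and would be a barrier of type (b). In all cases, therefore, $Q_i\leq\max\{Y_i,H_1,H_2,\ldots\}$ and
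\begin{equation}\label{eq:Qsum}
Q_i\leq Y_i+H_1\one\{x_{i-1}\leq x,\ Y_{i-1}>0\}+\sum_{n\geq2}H_n,
\end{equation}
where $H_n:=0$ for $n\geq i$.

The density of $\Gamma_n$ at $u$ is at most $u^{n-1}/(n-1)!$, and $(n+1)^n/n!\leq e^n$. Integration gives
\[
\Pro(H_n>0)\leq(ex)^n,\qquad \E[H_n]\leq x(ex)^n,\qquad \E[H_n^2]\leq2x^2(ex)^n,
\]
as well as $\E[H_1]\leq2x^2$. The indicator in \eqref{eq:Qsum} is independent of $H_1$ and has mean at most $x$. For $x<1/300$, we have $\sum_{n\geq1}(ex)^n\leq3x$ and $\sum_{n\geq2}(ex)^n\leq8x^2$. Together with \eqref{eq:Y}, these bounds yield
\begin{equation}\label{eq:Q}
\E[Q_i]\leq\frac{\tau^2x^2}{2}+10x^3\leq x^2,\qquad
\Pro(Q_i>0)\leq4x,\qquad \E[Q_i^2]\leq x^2.
\end{equation}

\medskip
\noindent\textbf{Step 2: Later arrivals.}
The delay $D_i$ is $Q_i$ plus the sizes of the later jobs inserted ahead of $i$. Each such size is at most $h:=x/\tau$, and $h/(1-h)\leq2x$. Let $A:=a_{i+1}-a_i$, which is independent of $Q_i$.

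If $Q_i=0$, job $i+1$ passes $i$ only if $x-A>\tau x_{i+1}$. Its expected contribution in this case is at most
\[
x_{i+1}(x-\tau x_{i+1})^+\leq\frac{x^2}{4\tau}.
\]
If $Q_i>0$, it passes $i$ only if $A<Q_i+x$. By \eqref{eq:Q}, this case contributes at most
\[
h\,\E\bigl[(Q_i+x)\one\{Q_i>0\}\bigr]\leq10x^3.
\]

Just after $a_{i+1}$, the remaining work of $i$ and the jobs ahead of it is at most
$w:=(Q_i+x-A+h)\one\{A<Q_i+x\}$. We have
\[
\E[w]\leq\E\bigl[(Q_i+x)^2/2+h(Q_i+x)\bigr]\leq6x^2.
\]
By \eqref{eq:clearing}, the jobs after $i+1$ contribute at most $h\,\E[w]/(1-h)\leq12x^3$. Adding the terms gives
\[
\E[D_i]\leq\Bigl(\frac{\tau^2}{2}+\frac1{4\tau}\Bigr)x^2+32x^3=\kappa x^2+32x^3.
\]

\medskip
\noindent\textbf{Step 3: Larger jobs.}
Suppose $\delta\leq x<1$, and condition on the label $z$ of job $i$. For $j\neq i$, let $B_j=x_j$ if $j$ is small or has a label below $z$, and let $B_j=0$ otherwise. These variables are independent. A job of size $y\in[\delta,1)$ has a label below $z$ with probability at most $z/y$. Hence, for $u\geq0$,
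\[
\E[(B_j-u)^+]\leq\psi(u):=\max\{(\delta-u)^+,\ z(1-u)^+\}.
\]
The function $\psi$ is convex, has slopes in $[-1,0]$, and vanishes at one. Thus $\psi(u)=\E[(B^*-u)^+]$ for a random variable $B^*\in[0,1]$, with
\[
\E[B^*]=\bar z:=\max\{z,\delta\},\qquad
\E[(B^*)^2]=2\int_0^1\psi(u)\,du\leq z+\delta^2\one\{z<\delta\}.
\]

The work of higher priority that job $i$ finds on release is
\[
\max_{1\leq k\leq i}\Bigl\{\sum_{j=k}^{i-1}B_j-(a_i-a_k)\Bigr\}.
\]
It is nondecreasing and convex in each $B_j$. Replacing the $B_j$, one at a time, by independent copies of $B^*$ can therefore only raise its mean; this is the usual increasing convex comparison \citep{MullerStoyan2002}. The resulting mean is at most the stationary value $\E[(B^*)^2]/(2(1-\bar z))$. By \eqref{eq:clearing},
\[
\E[T_i\mid z]
\leq\frac{x}{1-\bar z}+\frac{z+\delta^2\one\{z<\delta\}}{2(1-\bar z)^2}
\leq\frac{x}{1-z}+\frac{z}{2(1-z)^2}+3\delta x.
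\]
The last inequality is immediate for $z\geq\delta$. For $z<\delta$, the excess over its first two terms is at most $x\delta/(1-\delta)+3\delta^2/(2(1-\delta)^2)\leq3\delta x$.

Average over $z\in[0,x]$ and divide by $x$. With $L:=-\ln(1-x)$, this gives
\[
\frac{\E[T_i]}{x}\leq\theta_0(x)+\frac1{100},
\qquad
\theta_0(x):=\frac1{2x(1-x)}+\frac{2x-1}{2x^2}L.
\]

\medskip
\noindent\textbf{Step 4: Comparison with the unanimity bound.}
Parts (i) and (ii), and part (iii) for $x<\delta$, follow directly from the formulas. Since $\theta^*\geq1$, it remains to show that $\theta_0\leq1.34\,\theta^*$. Expanding $L$ gives
\[
2(1-x)\theta_0(x)=\frac52-\sum_{n\geq3}\frac{n+2}{n(n-1)(n-2)}x^{n-2}
\leq\frac52-\frac56x-f(x),
\]
where $f(x):=x^2/4+7x^3/60+x^4/15+3x^5/70$. The function $f$ is convex on $[0,1]$. Its tangent at $0.6$ has slope $0.5113\ldots$ and intercept $-0.1796\ldots$, so $f(x)\geq0.51x-0.18$. Consequently,
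\[
2(1-x)\theta_0(x)\leq2.68-1.34x=1.34\cdot2(1-x)\theta^*(x).
\]
\hfill\qedsymbol

\section{Proof of Lemma \ref{lem:weighted}}

Jobs of weight zero do not delay jobs of positive weight, so we may restrict $\mu$ to $\{c>0\}$. Write $g(x):=x/(1-x)$, so that $W(x)=xg(x)/2$.

\medskip
\noindent\textbf{Step 1: Mean delays.}
We recall a known formula \citep{SchrageMiller1966,SOAP2018}, together with its derivation. Suppose a job of size $y$ with $s$ units remaining has rank $\varphi_y(s)$, continuous and strictly increasing in $s$. The lowest rank is served, with ties broken by order of release. Let $\ell_y(r)$ be the length of $\{s\in[0,y]:\varphi_y(s)\leq r\}$, and put
\[
\rho(r):=\int y\,\one\{\varphi_y(y)\leq r\}\,d\mu(y),\qquad
V(r):=\frac12\int\ell_y(r)^2\,d\mu(y).
\]
A job of size $x$ and initial rank $r=\varphi_x(x)$ has mean delay
\begin{equation}\label{eq:delay}
d(x)=\frac{V(r)}{(1-\rho(r))(1-\rho(r-))}+\int_0^x g\bigl(\rho(\varphi_x(s)-)\bigr)\,ds,
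\end{equation}
where $\rho(r-)$ denotes the left limit.

To see this, let $U$ be the stationary remaining work of the jobs whose current rank is at most $r$. Its moments are finite because sizes are bounded and $\bar\rho<1$. It falls at unit speed when positive. It jumps by $y$ when a job of size $y$ arrives with rank at most $r$. It jumps from zero to $\ell_y(r)$ when any other job is served down to rank $r$. Balancing the mean rates of increase and decrease of $U^2/2$ gives $\E[U]=\rho(r)\E[U]+V(r)$.

A Poisson arrival sees this stationary work. Its service starts once that work, and all later arrivals of rank below $r$, have been cleared. This gives the first term of \eqref{eq:delay}. During its service, it is interrupted at remaining size $s$ by busy periods of jobs with initial rank below $\varphi_x(s)$. These give the second term.

\medskip
\noindent\textbf{Step 2: Reduction to pairs.}
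For the $c$-rule, the initial rank is $R(x):=x/c(x)$, and $\ell_x(r)=x\min\{1,r/R(x)\}$ for $r>0$. Let $F(r):=g(\rho(r))$. As Stieltjes measures, including at atoms,
\[
dF(r)=\frac{d\rho(r)}{(1-\rho(r))(1-\rho(r-))}.
\]
Multiply \eqref{eq:delay} by $c(x)=x/R(x)$ and integrate. By Tonelli's theorem,
\begin{align*}
\int c\,d_c\,d\mu
&=\int\frac{V(r)}{r}\,dF(r)+\int\frac{x^2}{R(x)^2}\int(R(x)-r)^+\,dF(r)\,d\mu(x)\\
&=\int x^2\int K(r,R(x))\,dF(r)\,d\mu(x),
\end{align*}
where
\[
K(r,R):=
\begin{cases}
1/R-r/(2R^2),&r\leq R,\\
1/(2r),&r\geq R.
\end{cases}
\]
The function $g$ is convex with $g(0)=0$, and $\mu$ has mass at most one. Jensen's inequality gives
\[
F(r)\leq\int g(y)\one\{R(y)\leq r\}\,d\mu(y).
\]
Since $K$ decreases continuously to zero in $r$, we have $\int K\,dF=\int(-\partial_rK)F\,dr$. It follows that
\begin{equation}\label{eq:pairs}
\int c\,d_c\,d\mu\leq\iint x^2g(y)\,K(R(y),R(x))\,d\mu(x)\,d\mu(y).
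\end{equation}

\medskip
\noindent\textbf{Step 3: The inequality for one pair.}
Label a pair so that $t:=R(y)/R(x)\leq1$. Put
\[
s:=\frac yx,\qquad p:=\frac1{1-x},\qquad q:=\frac1{1-y}.
\]
The sum of the integrands in \eqref{eq:pairs} at $(x,y)$ and $(y,x)$ is $x^3P/(2R(y))$. Also, $c(x)W(x)+c(y)W(y)=x^3M/(2R(y))$. Here
\[
P:=qs(2t-t^2)+pts^2,\qquad M:=qs^3+pt.
\]
Direct expansion shows that
\[
M-P=q\bigl[s(t-s)^2+t(1-s)^2\bigr]+t(p-q)(1-s^2).
\]
If $s\leq1$, then $p\geq q$ and $1-s^2\geq(1-s)^2$. If $s>1$, then $q>p$ and the last term is positive. In both cases,
\begin{equation}\label{eq:squares}
M-P\geq qs(t-s)^2+pt(1-s)^2.
\end{equation}

Let $\sigma:=|x-y|$. Since $x,y<1$, we have $\sigma\leq|1-s|$ and $\sigma s\leq|1-s|$. We apply \eqref{eq:squares} in three cases.
\begin{enumerate}[label=(\roman*)]
\item If $s>1$, then $s-t\geq s-1\geq\sigma s$, so $M-P\geq\sigma^2M$.
\item If $s\leq1$ and $t\leq s/2$, then $M-P\geq qs^3/4+\sigma^2pt$.
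\item If $s\leq1$ and $t>s/2$, then $M\leq3pt$, so $M-P\geq\sigma^2M/3$.
\end{enumerate}
Thus $P\leq(1-\sigma^2/4)M$ in every case.

\medskip
\noindent\textbf{Step 4: Averaging.}
Symmetrizing \eqref{eq:pairs} and using Step 3 gives
\[
\int c\,d_c\,d\mu\leq\int c(x)W(x)\left[\int\Bigl(1-\frac{(x-y)^2}{4}\Bigr)d\mu(y)\right]d\mu(x).
\]
The inner integrand is positive on $[0,1)$, and $\mu$ is bounded above by the law of $X\one\{X<1\}$. Hence the bracket is at most $1-\E[(x-X\one\{X<1\})^2]/4\leq1-v/4$.
\hfill\qedsymbol

\section{Proof of Proposition \ref{prop:known}}

If $v=0$, either $\mu=0$ or all jobs have the same size, and FCFS suffices. Suppose $v>0$, and fix $\beta_0:=1-v/4<\beta_1<\beta$. Choose $\varepsilon>0$ so small that
\begin{equation}\label{eq:eps}
\Bigl(1+\frac{2\varepsilon}{1-\bar\rho}\Bigr)^2\beta_1+\frac{6\varepsilon}{(1-\bar\rho)^2}\leq\beta.
\end{equation}
Then choose $\eta\in(0,1)$ such that $\mu((0,\eta))\leq\varepsilon$ and $J:=[\eta,1)$ has positive measure.

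\medskip
\noindent\textbf{Step 1: A lottery that works outside a small set.}
Consider bounded weights $c$ that are positive on $J$ and zero elsewhere. By \eqref{eq:delay}, each $d_c/W$ is bounded on $J$. Let $\mathcal C\subseteq L^1(J,\mu)$ consist of the functions that dominate a finite convex combination of these ratios. This set is convex. We claim that its closure contains the constant $\beta_0$.

Otherwise, the Hahn--Banach theorem gives a bounded function $f$ with
\[
\beta_0\int_Jf\,d\mu<\inf_{\phi\in\mathcal C}\int_Jf\phi\,d\mu.
\]
Because $\mathcal C$ is closed under adding nonnegative functions, $f\geq0$ almost everywhere. Its members are nonnegative, so adding a small constant to $f$ preserves the strict inequality. We may thus take $f>0$. The weights $c=f/W$ on $J$ then contradict Lemma \ref{lem:weighted}, which proves the claim.

By Markov's inequality, there is therefore a finite lottery over $c$-rules whose mean delay $\bar d$ satisfies
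\[
\mu(E_0)\leq\varepsilon\eta^2,\qquad E_0:=\{x\in J:\bar d(x)>\beta_1W(x)\}.
\]

\medskip
\noindent\textbf{Step 2: The exceptional sizes.}
Let $E:=(0,\eta)\cup E_0$. Then
\[
\mu(E)\leq2\varepsilon,\qquad
\int_Ey\,d\mu(y)\leq2\varepsilon\eta,\qquad
\int_Ey^2\,d\mu(y)\leq2\varepsilon\eta^2.
\]
Modify each rule in the lottery by giving jobs with size in $E$ the rank $s-1$ at remaining size $s$. These jobs now precede all others and follow SRPT among themselves. Formula \eqref{eq:delay} still applies, and every load in it is at most $\bar\rho$.

For $x\in E$, the relevant value of $V$ is at most $\varepsilon x^2$, and the relevant loads are at most $2\varepsilon x$. The mean delay is therefore at most $3\varepsilon x^2/(1-\bar\rho)^2$. Since $x^2\leq2W(x)$, this is at most $\beta W(x)$ by \eqref{eq:eps}.

\medskip
\noindent\textbf{Step 3: The other sizes.}
For $x\in J\setminus E$, the modification raises $V$ by at most $\varepsilon\eta^2$ and each load by at most $2\varepsilon\eta$. Thus each factor $1/(1-\rho)$ is multiplied by at most $1+2\varepsilon/(1-\bar\rho)$. Also, $g(\rho)$ rises by at most $2\varepsilon\eta/(1-\bar\rho)^2$. Averaging \eqref{eq:delay} over the lottery bounds the new mean delay by
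\[
\Bigl(1+\frac{2\varepsilon}{1-\bar\rho}\Bigr)^2\bar d(x)+\frac{\varepsilon\eta^2+2\varepsilon\eta x}{(1-\bar\rho)^2}.
\]
Here $\bar d(x)\leq\beta_1W(x)$ and $\eta\leq x$. By \eqref{eq:eps}, the bound is again at most $\beta W(x)$.
\hfill\qedsymbol

\section{Proof of Proposition \ref{prop:unknown}}

Assume $\mu\neq0$, since otherwise there is nothing to prove. Every $c$-rule works on jobs of size below one whenever any is present. The busy periods therefore do not depend on the weights, and their inputs are independent and identically distributed.

Let $N_m$ count the jobs of size below one in period $m$. Because these sizes are bounded and $\bar\rho<1$, the variable $N_m$ has an exponentially decaying tail. Each of these jobs has delay at most $N_m$.

\medskip
\noindent\textbf{Step 1: Positive debts grow sublinearly.}
Regard $S_m=(S_{m,k})_k$ as a vector in $\ell^2$, with $S_0=0$, and put $Z_m:=S_m-S_{m-1}$. Since $e_k\leq2^{-k}$ and $e_kW\leq2^{-k}$ on $I_k$, we have $\|Z_m\|\leq N_m^2$. For the weights in \eqref{eq:debt}, both $c$ and $cW$ are bounded.

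Let $\Lambda$ be the mean length of a cycle consisting of an idle period and a busy period. The weights in period $m+1$ depend only on earlier periods. The renewal--reward formula and Lemma \ref{lem:weighted} give
\[
\E\bigl[\langle S_m^+,Z_{m+1}\rangle\mid\text{first $m$ periods}\bigr]
=\Lambda\int c\,(d_c-W)\,d\mu\leq0.
\]
Since $\|S_{m+1}^+\|^2\leq\|S_m^++Z_{m+1}\|^2$, induction yields $\E\|S_m^+\|^2\leq m\,\E[N_1^4]$.

By the Borel--Cantelli lemma, $\|S_m^+\|/m\to0$ almost surely along the squares $m=j^2$. Between $j^2$ and $(j+1)^2$, the norm changes by at most the sum of the intervening $N_m^2$. That sum is $o(j^2)$ by the strong law of large numbers. Hence $\|S_m^+\|/m\to0$ almost surely.

\medskip
\noindent\textbf{Step 2: Intervals of sizes.}
For a Borel set $B\subseteq(0,1)$, write
\[
\Delta(B):=\limsup_{n\to\infty}\frac1n\sum_{i\leq n}D_i\one\{x_i\in B\}.
\]
At most $n$ busy periods begin by the release of job $n$. Completing the last of them adds $o(n)$ jobs almost surely. Delays are nonnegative, so Step 1 and the strong law imply
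\[
\Delta(I_k)\leq\int_{I_k}W\,d\mu\qquad\text{for all $k$, almost surely.}
\]
By subadditivity of $\Delta$, the same bound holds for finite disjoint unions of these intervals.

\medskip
\noindent\textbf{Step 3: Borel sets of sizes.}
Bound each delay by the number of jobs in its busy period. The renewal--reward theorem gives $\Delta(B)\leq\nu(B)$ almost surely, where
\[
\nu(B):=\frac1\Lambda\,\E\bigl[N_1\cdot\#\{i\text{ in period }1:x_i\in B\}\bigr]
\]
is a finite measure on $(0,1)$.

Fix $B$ and $\varepsilon>0$, and choose a rational $q<1$ with $\nu([q,1))<\varepsilon$. The measure $d\nu+W\,d\mu$ is finite on $(0,q)$. So some finite disjoint union $U\subseteq(0,q)$ of the intervals $I_k$ differs from $B\cap(0,q)$ by a set of such measure below $\varepsilon$. Almost surely,
\[
\Delta(B)\leq\Delta(U)+\nu(B\setminus U)\leq\int_BW\,d\mu+3\varepsilon.
\]
Let $\varepsilon\to0$ along a sequence. Finally, $T_i=D_i+x_i$ and $x\theta^*(x)=W(x)+x$, so the strong law for the sizes gives \eqref{eq:iid}. Minimality of $\theta^*$ was shown in Section \ref{sec:model}.
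\hfill\qedsymbol

\end{document}
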